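\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\begin{document}

\title{THE WAVE PACKET BEYOND EXPONENTIAL DECAY -\\ SLOW TAILS AND EXACT TRAPPING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vibrational ground state coupled to a sloping potential is known to decay
exponentially when its golden-rule rate $\Gamma$ is small. We treat the limit of
a steep slope for all $\Gamma$ and all times $T$. The decay is complete unless
$\Gamma$ belongs to an explicit discrete set. The first element of this set is
$2\sqrt{2\pi}$, where exactly one fifth of the population stays trapped. The
trapped states continue to exact bound states in the continuum at every
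sufficiently steep finite slope. For every $\Gamma>0$, the decaying part of the
limiting population ends in the tail $3\pi/(2\Gamma T\ln^2T)$.
\end{abstract}

\section{Introduction}

The exponential law of Weisskopf and Wigner~\cite{WW} is the standard description
of an unstable quantum state. It rests on a single discrete level, weakly coupled
to a continuum. A molecule in a laser field offers a whole ladder of levels and a
coupling which can be made strong, and so it allows one to ask what replaces
this law.

Stenholm and Suominen~\cite{SS}, reporting on work with Paloviita~\cite{PSS},
considered a harmonic well coupled with strength $V$ to a potential of slope
$\alpha$. For a steep slope the golden rule gives the rate
\begin{equation}
 \Gamma=\frac{2\pi V^2}{\alpha\,(2\pi^2)^{1/4}} . \label{Gamma}
\end{equation}
Their numerical integrations showed exponential decay for $\Gamma\le1$. At larger
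$\Gamma$ they found oscillations and temporary trapping.

Decay at a level crossing has since acquired a rigorous semiclassical theory.
Fujii\'e, Martinez and Watanabe obtained the resonance widths~\cite{FMW1,FMW3},
and Briet and Martinez the survival amplitude~\cite{BM}. In these works the widths
are small compared with the level spacing. The leading term of the width vanishes
at certain energies~\cite{FMW3}, which leaves open whether the width itself does.
Resonances of zero width are well known from semiclassical and numerical
studies~\cite{BC,ALG,JLA} and from models of interfering resonances~\cite{FW}.
Incomplete decay at exceptional parameters has been proved for driven delta
potentials~\cite{RCL}.

In this paper we keep $\Gamma$ fixed and arbitrary, so that the widths may be
comparable with the spacing, and let the slope be steep. We reduce the problem to
a single level (Sec.~\ref{formulate}) and find all its stable states, together
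with the widths of its high levels (Sec.~\ref{physics}). We then derive the decay
law and show that the original model approaches it uniformly in time
(Sec.~\ref{decay}). Finally we prove that the original model has exact bound
states in the continuum (Sec.~\ref{trap}). The first of them occurs at
\begin{equation}
 V^2=2^{3/4}\alpha+\tfrac72+O(\alpha^{-1}) \label{curve}
\end{equation}
and holds the fraction $\frac15+O(\alpha^{-1})$ of the initial packet. To our
knowledge the trapping threshold, the existence of these bound states and the law
of the tail are new.

\section{Formulation of the problem}\label{formulate}

The model of Refs.~\cite{SS,PSS} is
\begin{equation}
 \begin{aligned}
 i\partial_T\psi_1&=\left[-\partial_x^2+\tfrac12x^2\right]\psi_1+V\psi_2,\\
 i\partial_T\psi_2&=\left[-\partial_x^2+2^{-1/2}-\alpha x\right]\psi_2+V\psi_1 .
 \end{aligned}
\end{equation}
The packet starts in the ground state of level 1, and we follow the population
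$P_1=\|\psi_1\|^2$. Replacing $x$ by $2^{1/4}x$ and setting $T=\sqrt2\,t$, we
obtain the Hamiltonian
\begin{equation}
 H_\eps=\begin{pmatrix}h&v\\ v&h_2\end{pmatrix},\qquad
 h=p^2+x^2,\qquad h_2=p^2+1-x/\eps ,
\end{equation}
where $p=-i\partial_x$, $v=\sqrt2\,V$ and $\eps=2^{-3/4}/\alpha$. The
dimensionless coupling is
\begin{equation}
 \lambda=\eps v^2=\Gamma/\sqrt{2\pi}>0,\qquad\text{so that}\qquad
 \Gamma T=2\sqrt\pi\,\lambda t .
\end{equation}
Let $\varphi_k$ be the real normalized eigenfunctions of $h$, with energies
$2k+1$. With $Jf=(f,0)$, the initial state is $J\varphi_0$. We write $Q$ for the
space of functions with finite $\|f\|_Q^2=\|pf\|^2+\|xf\|^2$, and $Q^*$ for its
dual. The embedding of $Q$ in $L^2$ is compact. Constants $C$ may depend on
$\lambda$ unless stated otherwise.

For $\Im z>0$ we eliminate level 2 in the usual way:
\begin{equation}
 \begin{gathered}
 R_\eps(z)\equiv J^*(H_\eps-z)^{-1}J=\left[h+\lambda B_\eps(z)-z\right]^{-1},\\
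 B_\eps(z)=\left[x+\eps(z-1-p^2)\right]^{-1}.
 \end{gathered}
\end{equation}
In momentum space $x=i\partial_p$, and solving a first-order equation gives
\begin{equation}
 \begin{gathered}
 \la f,B_\eps(z)g\ra=-i\iint_{p>q}\overline{\hat f(p)}\,e^{i\theta}\,
 \hat g(q)\,dq\,dp,\\
 \theta=\eps(z-1)(p-q)-\tfrac13\eps(p^3-q^3).
 \end{gathered}\label{kernel}
\end{equation}
This formula also makes sense for real $z$ and for $\eps=0$, where it gives
\begin{equation}
 B\equiv B_0=\frac1{x+i0}={\rm P}\frac1x-i\pi\delta(x).
\end{equation}
The Schwarz inequality with an optimized weight $s^2+p^2$ gives
$\|\hat f\|_{L^1}^2\le2\pi\|f\|\|pf\|$. Since $|e^{i\theta}|\le1$, we have for
all $\eps\ge0$ and $\Im z\ge0$
\begin{equation}
 |\la f,B_\eps(z)g\ra|\le2\pi\left(\|f\|\|f\|_Q\|g\|\|g\|_Q\right)^{1/2},
 \qquad \Im\la f,B_\eps(z)f\ra\le0 . \label{form}
\end{equation}
The sign follows because $\eps B_\eps=(z-h_2)^{-1}$.

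If also $|z-1|\le\eps^{-2/3}$, then $|e^{i\theta}-1|\le2m(p)+2m(q)$ with
$m(p)=\min(1,\eps^{1/3}|p|)$. The Schwarz inequality gives
$\int m|\hat f|\,dp\le2\eps^{1/6}\|pf\|$, and hence
\begin{equation}
 \|B_\eps(z)-B\|_{Q\to Q^*}\le C\eps^{1/6}. \label{close}
\end{equation}

The steep slope thus leaves on level 1 the operator
\begin{equation}
 K=p^2+x^2+\frac{\lambda}{x+i0},\qquad
 \Im\la u,Ku\ra=-\pi\lambda|u(0)|^2 . \label{K}
\end{equation}
By (\ref{form}) it is defined as a sum of forms on $Q$ and has a compact
resolvent $R_0(z)$~\cite{Kato}. It generates a contraction semigroup $e^{-itK}$,
and it is symmetric with respect to the bilinear product $(f,g)=\int fg\,dx$.
Sturm-Liouville operators with such an interior pole were studied in
Refs.~\cite{Boyd,BDL}. The rate (\ref{Gamma}) is the first-order width of the
lowest level of $K$. Below we work to all orders.

\section{Physics of the steep slope}\label{physics}

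We first need the matrix elements of $B$. Put $d_k=\varphi_k(0)$, which vanishes
for odd $k$. For even $k$, the numbers $d_k^2=\pi^{-1/2}2^{-k}\binom{k}{k/2}$
decrease with $k$. For odd $m$, the Christoffel-Darboux formula gives
\begin{equation}
 \frac{\varphi_m}{x}=e_m\sum_{k<m}d_k\varphi_k,\qquad
 e_m=\frac{\sqrt{2/m}}{d_{m-1}}=\frac{2}{\varphi_m'(0)},\qquad
 e_m^2\sum_{k<m}d_k^2=2 . \label{CD}
\end{equation}
The last identity is the first one at $x=0$. Stirling's formula gives
\begin{equation}
 d_k^2\sim\frac{\sqrt2}{\pi\sqrt k}\quad(k\text{ even}),\qquad
 e_m^2\sim\frac{\sqrt2\,\pi}{\sqrt m}. \label{Stirling}
\end{equation}
Between states of equal parity, $B_{jk}=-i\pi d_jd_k$. For $k$ even and $m$ odd,
$B_{km}=B_{mk}$ equals $e_md_k$ if $k<m$ and vanishes otherwise. In particular
\begin{equation}
 |B_{jk}|\le C\rho_j\rho_k,\qquad \rho_k=(k+1)^{-1/4}. \label{rho}
\end{equation}

According to (\ref{K}), a state escapes decay only by having a node at the
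crossing. We can list all the cases where this happens. Let $M_n$ be the
symmetric tridiagonal $n\times n$ matrix with zero diagonal and off-diagonal
elements
\begin{equation}
 \sqrt{2k(n-k)(n-k+1)},\qquad k=1,\dots,n-1 .
\end{equation}
Let $\Lambda_n$ be the set of its positive eigenvalues, and
$\Lambda=\bigcup_{n\ge2}\Lambda_n$. The first sets are $\Lambda_2=\{2\}$,
$\Lambda_3=\{\sqrt{20}\}$ and $\Lambda_4=\{(30\pm6\sqrt{17})^{1/2}\}$.

\begin{result}\label{R1}
The real eigenvalues of $K$ are the numbers $2n+1$ for which
$\lambda\in\Lambda_n$. Each has a single eigenfunction $u_*$, a real polynomial
of degree $n$ times $e^{-x^2/2}$, and $\la\varphi_0,u_*\ra\ne0$. Moreover
$\min\Lambda_n>2$ for $n>2$, and $\min\Lambda_n\to\infty$ as $n\to\infty$.
\end{result}

The polynomials themselves are not new. They are the quasi-exact solutions of the
oscillator with a Coulomb term, familiar from Hooke's atom~\cite{Taut}; see
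also~\cite{Znojil}. What we need is that they exhaust the stable states, and that
none of them occurs below $\lambda=2$.

Suppose that $Ku=Eu$ with $E$ real. Then $u(0)=0$, so $g=u/x$ is in $L^2$ by
Hardy's inequality. The equation $(E-h)u=\lambda g$ gives for the coefficients
$g_k=\la\varphi_k,g\ra$
\begin{equation}
 \lambda g_k=(E-2k-1)\left[\sqrt{\tfrac k2}\,g_{k-1}
 +\sqrt{\tfrac{k+1}2}\,g_{k+1}\right]. \label{rec}
\end{equation}
For large $k$ the numbers $\eta_k=k^{1/4}g_k$ therefore obey
\[
 \eta_{k+1}=-\left[1+O(k^{-2})\right]\eta_{k-1}+O(k^{-3/2})\,\eta_k .
\]
The step from $(\eta_{k-1},\eta_k)$ to $(\eta_k,\eta_{k+1})$ is a rotation up to
a summable error. The length of this vector is thus either eventually zero or
bounded away from zero. The second case would make $\sum|g_k|^2$ diverge like
$\sum k^{-1/2}$. Hence there is a last nonzero coefficient $g_{n-1}$, and
(\ref{rec}) at $k=n$ gives $E=2n+1$.

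The remaining equations read $\lambda g=Dx_ng$. Here $x_n$ is $x$ truncated to the
first $n$ levels, and $D$ is diagonal with elements $2(n-k)$. Since
$M_n=D^{1/2}x_nD^{1/2}$, this means $\lambda\in\Lambda_n$. Conversely, every
eigenvector of $Dx_n$ solves (\ref{rec}). The recursion determines $g$ from
$g_0$. So the solution is unique, $g_0\neq0$, and
$\la\varphi_0,u\ra=\lambda g_0/2n\ne0$.

To bound $\Lambda_n$ from below, write $n=2r$ or $n=2r+1$, and consider the
leading $2r\times2r$ block of $M_n$. Both matrices have spectra symmetric about
zero. By interlacing, the least positive eigenvalue of the block is at most
$\min\Lambda_n$. By (\ref{CD}), the nonzero elements of $x_{2r}^{-1}$ are
$e_md_k$ with $m$ odd and $k<m$ even. Taking half the trace of the inverse square
of the block, we get
\begin{equation}
 (\min\Lambda_n)^{-2}\le\frac14\sum_{\substack{m<2r\\ m\ \rm odd}}\frac1{2r-m}
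 \sum_{\substack{k<m\\ k\ \rm even}}\frac{e_m^2d_k^2}{2r-k}. \label{trace}
\end{equation}
The inequality is strict for odd $n$, where $n-k>2r-k$. It is also strict for
$r\ge2$, where several positive eigenvalues contribute to the trace.

The inner sum is twice a weighted mean of the increasing numbers $1/(2r-k)$, with
decreasing weights. It can only grow if we use equal weights, and again if we
extend the mean to $k=2r-2$. With $S_r=\sum_{i=1}^r1/i$ and
$S_r'=\sum_{i=1}^r1/(2i-1)$, the right side of (\ref{trace}) is therefore at most
$S_rS_r'/4r$, which tends to zero. Finally $S_rS_r'\le r$. This is true for
$r=1$, and the step to $r+1$ adds
\[
 \frac{S_{r+1}'}{r+1}+\frac{S_r}{2r+1}\le\frac23+\frac13 .
\]
Result~\ref{R1} follows.

The late decay is governed by the high levels, to which we now turn. Put
$\delta_n=\rho_n^2\ln(n+2)$ and, for odd $n$,
\begin{equation}
 s_n=e_n\sum_{k<n}\frac{d_k^2}{2(n-k)},\qquad
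 s_n^2\sim\frac{\sqrt2}{8\pi}\,\frac{\ln^2n}{n^{3/2}} . \label{sn}
\end{equation}
For the asymptotic form, note that by (\ref{Stirling}) the even $k$ above
$n-n/\ln n$ contribute $(\sqrt2/4\pi)\,n^{-1/2}\ln n\,[1+o(1)]$ to the sum. The
other terms give $O(n^{-1/2}\ln\ln n)$.

\begin{result}\label{R2}
There is an $N$, equal to zero for small $\lambda$, such that for each $n\ge N$
the operator $K$ has an eigenvalue $E_n$ with $|E_n-2n-1|<1$ and an eigenfunction
$u_n=\varphi_n+\sum_{k\ne n}y_{kn}\varphi_k$, where
\begin{equation}
 y_{kn}=\frac{\lambda}{2(n-k)}
 \left[B_{kn}+O(\lambda\delta_n\rho_k\rho_n)\right]. \label{y}
\end{equation}
The rates $\gamma_n=-2\Im E_n$ are positive, and
\begin{equation}
 \gamma_n=\left[1+O(\lambda\delta_n)\right]\times
 \begin{cases}2\pi\lambda\,d_n^2,&n\ \text{even},\\
 2\pi\lambda^3s_n^2,&n\ \text{odd}.\end{cases} \label{gam}
\end{equation}
The constants in these estimates do not depend on $\lambda$.
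\end{result}

We use the elementary bound
\begin{equation}
 \sum_{k\ne n}\frac{\rho_k^{\,s}}{|n-k|}\le C\rho_n^{\,s}\ln(n+2),\qquad s=1,2,
 \label{sum}
\end{equation}
obtained by splitting the sum at $n/2$ and $2n$. In terms of
$b_j=\la\varphi_j,Bu_n\ra$, the eigenvalue equation says that
$y_{kn}=\lambda b_k/(E-2k-1)$, where
\begin{equation}
 b_j=B_{jn}+\lambda\sum_{k\ne n}\frac{B_{jk}\,b_k}{E-2k-1},\qquad
 E=2n+1+\lambda b_n . \label{b}
\end{equation}
Let $|E-2n-1|\le1$. In the norm $\sup_j|b_j|/\rho_j$, the operator in the first
equation has norm at most $C\lambda\delta_n$, by (\ref{rho}) and (\ref{sum}).
Choose $N$ so that $\lambda\delta_n$ is small for all $n\ge N$. The Neumann series
then gives $b_j=B_{jn}+O(\lambda\delta_n\rho_j\rho_n)$, analytic in $E$. By
Rouch\'e's theorem the second equation has a root
$E_n=2n+1+O(\lambda\rho_n^2)$. This proves (\ref{y}), which also shows that
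$u_n\in Q$ and $\|u_n\|^2=1+O(\lambda^2\delta_n^2)$.

Now insert (\ref{y}) into $u_n(0)=d_n+\sum_ky_{kn}d_k$. For even $n$ the result is
$d_n[1+O(\lambda\delta_n)]$. For odd $n$ it is
$\lambda s_n+O(\lambda^2\rho_n\delta_n^2)$, and $|s_n|$ is of the exact order
$\rho_n\delta_n$. Since (\ref{K}) gives
$\gamma_n=2\pi\lambda|u_n(0)|^2/\|u_n\|^2$, we obtain (\ref{gam}).

These states can be used for expansions. Under the condition (\ref{rho}) this is a
theorem of Mityagin and Siegl~\cite{MS}. We follow their use of the Schur test to
get the quantitative form needed here. By (\ref{sum}), the matrix $|y_{kn}|$ has
column sums $O(\lambda\delta_n)$ and row sums $O(\lambda)$. Its restriction to the
columns $n\ge N'$ therefore has norm at most
$\kappa_{N'}=C\lambda\sup_{n\ge N'}\delta_n^{1/2}$. After increasing $N$ we may
assume $\kappa_N\le\frac12$. For $N'\ge N$ and any square-summable $a_n$ we then
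have
\begin{equation}
 (1-\kappa_{N'})^2\sum_{n\ge N'}|a_n|^2\le\Big\|\sum_{n\ge N'}a_nu_n\Big\|^2
 \le(1+\kappa_{N'})^2\sum_{n\ge N'}|a_n|^2 . \label{Riesz}
\end{equation}

The map which sends $\varphi_n$ to $u_n$ for $n\ge N$ and fixes the other
$\varphi_n$ is invertible. Hence the closed span $\cal Y$ of the $u_n$ has
codimension $N$. The space $\cal X$ of all $f$ with $(u_n,f)=0$ for $n\ge N$ has
dimension $N$, and it is invariant under $e^{-itK}$ by the symmetry of $K$. The
symmetry also gives $(u_n,u_m)=0$ for $n\ne m$, while
$(u_n,u_n)=1+O(\lambda^2\delta_n^2)\ne0$. So $L^2$ is the direct sum of $\cal X$
and $\cal Y$.

If $\lambda\notin\Lambda$, the finite matrix of $K$ on $\cal X$ has no real
eigenvalue. On $\cal Y$ the resolvent is diagonal, and $1/\gamma_n\le
C(n+1)^{3/2}$. It follows that
\begin{equation}
 \|R_0(z)\|\le C(1+|z|)^{3/2},\qquad \Im z\ge0,\quad\lambda\notin\Lambda .
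 \label{res}
\end{equation}

\section{Wave packet decay}\label{decay}

We can now follow the population $P(t)=\|e^{-itK}\varphi_0\|^2$ to its end.

\begin{result}\label{R3}
Let $P_\infty$ be the sum of $|\la\varphi_0,u_*\ra|^2/\|u_*\|^2$ over the stable
states of Result~\ref{R1}. For every $\lambda>0$, as $t\to\infty$,
\begin{equation}
 P(t)-P_\infty\sim\frac{3\sqrt\pi}{4\lambda\,t\ln^2t}
 \sim\frac{3\pi}{2\,\Gamma T\ln^2T}. \label{tail}
\end{equation}
Here $P_\infty>0$ if and only if $\lambda\in\Lambda$. The decay is complete for
$0<\Gamma<2\sqrt{2\pi}$, and $P_\infty=\frac15$ at
$\Gamma=2\sqrt{2\pi}\simeq5.01$.
\end{result}

The stable states are finite in number and lie in $\cal X$. Because they vanish at
the origin, they are also eigenfunctions of $K^*$, so their span and its
orthogonal complement are both invariant. They contribute the constant
$P_\infty$. At $\lambda=2$ the only one is
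\begin{equation}
 u_*=x(1+x)\,e^{-x^2/2},\qquad E=5,
\end{equation}
and Gaussian integration gives $P_\infty=(\frac12)^2/(\frac12+\frac34)=\frac15$.

The part of $\cal X$ orthogonal to the stable states has finite dimension and no
real eigenvalue, so it decays exponentially. The component of $\varphi_0$ in
$\cal Y$ is $\sum c_nu_n$ with $c_n=(u_n,\varphi_0)/(u_n,u_n)$. By (\ref{y}) and
(\ref{Stirling}), $|c_n|^2=O(n^{-5/2})$ for even $n$. For odd $n$,
\begin{equation}
 |c_n|^2\sim\frac{\sqrt{2\pi}}4\,\frac{\lambda^2}{n^{5/2}},\qquad
 \gamma_n\sim\frac{\sqrt2}4\,\frac{\lambda^3\ln^2n}{n^{3/2}} . \label{odd}
\end{equation}

Let $\nu(\gamma)$ be the sum of $|c_n|^2$ over all $n\ge N'$ with
$\gamma_n\le\gamma$, and let $\gamma\to0$. Even levels enter only for $n$ of order
$\gamma^{-2}$ or larger, and they contribute $O(\gamma^3)$. Odd levels enter from
$n_\gamma[1+o(1)]$ on, where $n_\gamma$ is the large root of
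$\sqrt2\,\lambda^3\ln^2n=4\gamma n^{3/2}$. Since
$\ln n_\gamma\sim\frac23|\ln\gamma|$,
\begin{equation}
 \nu(\gamma)\sim\frac{\sqrt{2\pi}}{12}\,\frac{\lambda^2}{n_\gamma^{3/2}}
 \sim\frac{3\sqrt\pi}{4\lambda}\,\frac{\gamma}{\ln^2\gamma}.
\end{equation}
Karamata's theorem~\cite{Feller} states that $\nu(\gamma)\sim A\gamma/\ln^2\gamma$
implies $\int e^{-\gamma t}d\nu\sim A/(t\ln^2t)$. Thus
$\sum_{n\ge N'}|c_n|^2e^{-\gamma_nt}$ has the asymptotic form (\ref{tail}) for
every $N'$. The finitely many terms with $n<N'$ are exponentially small. Applying
(\ref{Riesz}) and then letting $N'\to\infty$, so that $\kappa_{N'}\to0$, we obtain
Result~\ref{R3}.

The same expansion explains the exponential regime of Ref.~\cite{SS} and shows
where it ends. For small $\lambda$ we have $N=0$, and uniformly in $t$
\begin{equation}
 P(t)=\left[1+O(\lambda)\right]\sum_{n\ge0}|c_n|^2e^{-\gamma_nt}.
\end{equation}
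Here $c_0=1+O(\lambda^2)$ and $\sum_{n\ge1}|c_n|^2=O(\lambda^2)$. The first-order
correction to $u_0(0)$ is imaginary, so
$\gamma_0=2\sqrt\pi\lambda[1+O(\lambda^2)]$. This is the rate (\ref{Gamma}), with
a relative error $O(\Gamma^2)$. A second stage follows on the time scale
$\lambda^{-3}$. For fixed $\tau>0$, dominated convergence gives
\begin{equation}
 \lim_{\lambda\to0}\frac{P(\tau/\lambda^3)}{\lambda^2}
 =\sum_{n\ \rm odd}\left(\frac{e_nd_0}{2n}\right)^2e^{-2\pi s_n^2\tau}
 =\tfrac12e^{-\sqrt\pi\,\tau}+\cdots . \label{second}
\end{equation}
In the original units the first term is $(\Gamma^2/4\pi)\exp(-\Gamma^3T/4\pi)$.
Switching on the coupling puts a population of order $\Gamma^2$ into the odd
levels, and there it is protected by their nodes at the crossing.

It remains to show that the two-level model really follows this evolution.

\begin{result}\label{R4}
For each $\lambda\notin\Lambda$ and all sufficiently small $\eps$,
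\begin{equation}
 \sup_{t\ge0}\left\|\psi_1(t)-e^{-itK}\varphi_0\right\|\le C\eps^{1/66}.
 \label{unif}
\end{equation}
In particular $P_1(t)$ obeys (\ref{tail}) when $t\to\infty$ and $\eps\to0$ with
$t\le\eps^{-1/34}$.
\end{result}

By the Sz.-Nagy dilation theorem~\cite{Nagy}, a contraction semigroup is the
compression of a unitary group. We may therefore write
$e^{-itK}=J^*e^{-itH_0}J$ for $t\ge0$, with an isometry $J$ and a self-adjoint
$H_0$, and treat all $\eps\ge0$ alike. Let $\mu_\eps$ be the energy distribution
of $J\varphi_0$ with respect to $H_\eps$. From (\ref{form}), for $\Im z\ge0$,
\begin{equation}
 \begin{aligned}
 \Re\la u,(h+\lambda B_\eps-z)u\ra&\ge\tfrac12\|u\|_Q^2-(C+\Re z)\|u\|^2,\\
 -\Im\la u,(h+\lambda B_\eps-z)u\ra&\ge\Im z\,\|u\|^2 .
 \end{aligned}\label{apriori}
\end{equation}

First we bound the contribution of high energies. At $z=1+i\Omega$ with $\Omega$
large, the sum of the two inequalities shows that
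$\|R_\eps(z)\|_{Q^*\to Q}\le2$. We have $(h-z)^{-1}\varphi_0=i\varphi_0/\Omega$,
so the resolvent identity, used twice, gives
$\la\varphi_0,R_\eps(z)\varphi_0\ra=i/\Omega+O(\Omega^{-2})$ uniformly in $\eps$.
Taking the imaginary part,
\begin{equation}
 \tfrac12\mu_\eps\{|E-1|\ge\Omega\}\le
 \int\frac{(E-1)^2\,d\mu_\eps}{(E-1)^2+\Omega^2}\le\frac C\Omega .
\end{equation}
These energies therefore contribute at most $C\Omega^{-1/2}$ to the norm of
$J^*e^{-itH_\eps}J\varphi_0$, at any time.

Next let $|\Re z-1|\le\Omega$ and $0\le\Im z\le1$. The first line of
(\ref{apriori}) gives
\[
 \|u\|_Q\le C\left(\|(K-z)u\|_{Q^*}+\Omega^{1/2}\|u\|\right).
\]
With (\ref{res}), this bounds $R_0(z)$ by $C\Omega^2$ from $L^2$ to $Q$. By the
symmetry of $K$, the same bound holds from $Q^*$ to $L^2$. One more application
gives the bound $C\Omega^{5/2}$ from $Q^*$ to $Q$. Choose $\Omega=\eps^{-1/33}$,
so that $\Omega^{5/2}\eps^{1/6}\to0$. By (\ref{close}) the Neumann series in
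$B_\eps-B$ converges, and
\begin{equation}
 \|R_\eps(z)-R_0(z)\|\le C\Omega^4\eps^{1/6}. \label{diff}
\end{equation}
By Stone's formula, the energies $|E-1|<\Omega$ contribute
\[
 \frac1{2\pi i}\int e^{-iEt}\left[R_\eps(E+i0)-R_\eps(E+i0)^*\right]\varphi_0\,dE
\]
to $J^*e^{-itH_\eps}J\varphi_0$. This differs from its value at $\eps=0$ by at most
$C\Omega^5\eps^{1/6}$, again at any time. Both errors are of order $\eps^{1/66}$,
which proves (\ref{unif}). In the stated range of times the error is small
compared with $\sqrt{P(t)}$.

\section{Wave packet trapping}\label{trap}

The stable states might be expected to acquire a small width when the slope is
finite. A shift of the coupling removes this width exactly.

\begin{result}\label{R5}
Let $\lambda_*\in\Lambda_n$, let $u_*$ be the corresponding stable state, and put
$W_*=|\la\varphi_0,u_*\ra|^2/\|u_*\|^2>0$. For every sufficiently small $\eps>0$
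there is a coupling $\lambda(\eps)=\lambda_*+O(\eps)$ at which $H_\eps$ has a
normalized eigenfunction $\Psi_\eps$, with energy $E(\eps)=2n+1+O(\eps)$ and
weight
\[
 W(\eps)\equiv|\la\Psi_\eps,J\varphi_0\ra|^2=W_*+O(\eps).
\]
At this coupling $P_1(t)\ge W_*-O(\eps^{1/2})$ for all $t$. For $\lambda_*=2$,
\begin{equation}
 \lambda=2+7\eps+O(\eps^2),\quad E=5-2\eps+O(\eps^2),\quad
 W=\tfrac15+\tfrac{22}{25}\eps+O(\eps^2), \label{first}
\end{equation}
and $\sup_{t\ge0}|P_1(t)-P(t)|\to0$ as $\eps\to0$, with $P$ taken at $\lambda=2$.
\end{result}

In the original units, the first of the relations (\ref{first}) is
Eq.~(\ref{curve}).

Introduce $U=e^{-i\eps p^3/3}$ and $\beta=\eps(E-1)$. The unitary operator
$U_E=e^{i\beta p}U$ preserves real functions and the norm $\|pf\|$, and
\begin{equation}
 U_E\,x\,U_E^*=x+\eps(E-1-p^2)=\eps(E-h_2). \label{gauge}
\end{equation}
Let $A_\eps=U\,{\rm P}(1/x)\,U^*$, the Hermitian part of $B_\eps(1)$. For real
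$w\in Q$ and real $E$ and $\lambda$, consider the equations
\begin{equation}
 F_\eps(w,E,\lambda)\equiv
 \begin{pmatrix}
 \left[p^2+(x-\beta)^2-E+\lambda A_\eps\right]w\\
 (U^*w)(0)\\
 \la u_*,w-u_*\ra
 \end{pmatrix}=0 . \label{F}
\end{equation}
Any solution gives a bound state. Indeed, the second equation and Hardy's
inequality show that $f=(U^*w)/x$ is in $L^2$. Put $u=e^{i\beta p}w$ and $g=U_Ef$.
Then (\ref{gauge}) and the first equation give
\begin{equation}
 u=\eps(E-h_2)g,\qquad (h-E)u+\lambda g=0 . \label{ug}
\end{equation}
These say that $(u,\eps vg)$ is an eigenfunction of $H_\eps$. Its component on
level 2 has the norm $\sqrt{\eps\lambda}\,\|g\|$.

The map $F_\eps$ takes $Q\times\mathbb R^2$ to $Q^*\times\mathbb R^2$ and is
polynomial in its arguments. Its coefficients converge in norm as $\eps\to0$, by
(\ref{close}) and the estimate preceding it. At $\eps=0$ it vanishes at
$(u_*,E_*,\lambda_*)$, where $E_*=2n+1$. We show that its derivative there is
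invertible. By (\ref{form}) the derivative differs from an isomorphism by a
compact operator, so it is enough to show that its kernel is trivial.

Put $L=h-E_*+\lambda_*{\rm P}(1/x)$. A vector $(w',E',\lambda')$ in the kernel
satisfies
\begin{equation}
 Lw'-E'u_*+\lambda'u_*/x=0,\qquad w'(0)=0,\qquad \la u_*,w'\ra=0 . \label{ker}
\end{equation}
Let $u_\pm$ equal $u_*$ on the half-line $\pm x>0$ and zero on the other one.
These functions are in $Q$, and $Lu_\pm=\mp\,\partial_xu_*(0)\,\delta(x)$. Here
$\partial_xu_*(0)\ne0$, since a zero of higher order is incompatible with the
differential equation. Pairing (\ref{ker}) with $u_\pm$ and using $w'(0)=0$, we
find
\begin{equation}
 E'\int u_\pm^2\,dx=\lambda'\int\frac{u_\pm^2}{x}\,dx .
\end{equation}
The integrals on the left are both positive, whereas those on the right have
opposite signs. Hence $E'=\lambda'=0$. On each half-line the differential equation
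has only one solution which is square integrable at infinity, so
$w'=a_+u_++a_-u_-$. The condition $Lw'=0$ forces $a_+=a_-$, and the orthogonality
then gives $w'=0$.

The contraction mapping argument of the implicit function theorem now applies. For
small $\eps$ it gives a solution $\xi_\eps$ of (\ref{F}) near
$(u_*,E_*,\lambda_*)$, and for all $\xi$ in a fixed neighbourhood of that point
\begin{equation}
 \|\xi-\xi_\eps\|\le C\|F_\eps(\xi)\| . \label{lip}
\end{equation}

We locate the solution by trial functions. Take $g$ to be a real polynomial times
$e^{-x^2/2}$, define $u$ by the first of Eqs.~(\ref{ug}), and put
$w=e^{-i\beta p}u$. The second component of $F_\eps$ then vanishes identically,
and the third can be made to vanish by rescaling $g$. The first is a translate of
the residual $(h-E)u+\lambda g$. The choice $g=u_*/x$, $E=E_*$,
$\lambda=\lambda_*$ leaves a residual $O(\eps)$. With (\ref{lip}) this proves the
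estimates of $\lambda(\eps)$, $E(\eps)$ and $W(\eps)$. The overlap
$|\la\Psi_\eps,e^{-itH_\eps}J\varphi_0\ra|=\sqrt W$ is conserved, and the component
of $\Psi_\eps$ on level 2 is $O(\eps^{1/2})$. This gives the lower bound on
$P_1(t)$.

For $\lambda_*=2$ we take $\lambda=2+7\eps$, $E=5-2\eps$ and
\begin{equation}
 \begin{aligned}
 g&=\left[1+x+\eps\left(\tfrac72-x^2\right)\right]e^{-x^2/2},\\
 u&=\left[x+x^2+\eps\left(x^2+\tfrac92x+3\right)+O(\eps^2)\right]e^{-x^2/2}.
 \end{aligned}
\end{equation}
On the polynomial factors, $h-5$ acts as $-\partial_x^2+2x\partial_x-4$. The term
of order $\eps$ in the residual is thus
\[
 (-9x-14)+2(x+x^2)+2\left(\tfrac72-x^2\right)+7(1+x)=0 ,
\]
and by (\ref{lip}) the trial solution is accurate to $O(\eps^2)$. Its weight is
\begin{equation}
 \frac{\la\varphi_0,u\ra^2}{\|u\|^2+\eps\lambda\|g\|^2}
 =\frac{\left(\frac12+\frac72\eps\right)^2}{\frac54+9\eps+3\eps}+O(\eps^2),
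\end{equation}
which completes (\ref{first}).

For the last statement, fix $\eta$ and $\Omega$, and let
$I=\{E:\eta<|E-5|<\Omega\}$. Since 5 is the only real eigenvalue of $K$, the
argument leading to (\ref{diff}) shows that $R_\eps\to R_0$ uniformly on $I$. The
contributions of $I$ to the two evolutions thus converge uniformly in time, and
$\mu_\eps(I)\to\mu_0(I)$. The contributions of the two bound states converge apart
from their phase factors. The phase does not affect the limiting norm, because
$u_*$ is orthogonal to the decaying part of the state. What remains in either
evolution has a squared norm of at most $1-\mu_0(I)-\frac15+o(1)$. On the
complement of $u_*$ the resolvent is regular at $E=5$, so $\mu_0(\{5\})=\frac15$.
Hence the remainder becomes arbitrarily small as $\eta\to0$ and
$\Omega\to\infty$. This completes Result~\ref{R5}.

\section{Conclusions}

A steep slope acts on the bound level as a Coulomb potential with an absorbing
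point at the crossing. This reduction holds at any coupling strength. It contains
the Weisskopf-Wigner rate as its first order, and it determines what follows the
exponential stage: a slow decay of the odd levels, ending in a tail whose form and
coefficient, expressed through $\Gamma T$, are the same for all couplings.

A stronger coupling does not always empty the well. The decay is complete below
$\Gamma=2\sqrt{2\pi}$, but at this value, and at infinitely many larger ones, part
of the packet never leaves. These trapped states continue to exact eigenstates of
the two-level model at finite slope.

The range of these results should be kept in mind. We have not estimated how steep
the slope must be, so the values $\alpha=2$ and $3$ simulated in Ref.~\cite{PSS}
are not covered. The exponent in (\ref{unif}) comes from crude bounds, and we do
not expect it to be sharp. At a fixed finite slope, the law (\ref{tail}) is
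established only within a window of times which grows with $\alpha$. Likewise, the
list of trapping couplings is complete in the steep limit, but a finite slope may
support further bound states.

\end{document}
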